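# Stable radix sorting with no extra space: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franceschini, Muthukrishnan and Pătraşcu showed that $n$ records with $O(\log n)$-bit keys can be sorted stably in linear time with $O(1)$ extra words, even if the keys are read-only. We give a short, self-contained proof. It uses one lemma that extends a sorting procedure to longer segments, and a memory cell that is written with two swaps.

## 1. The theorem and previous proofs

The input is an array of $n$ records with integer keys. An algorithm may read the key at any position and swap the records at any two positions. It may do nothing else to the array. It has $O(1)$ registers of $\Theta(\log n)$ bits, with unit-cost comparison, addition, subtraction, bitwise AND and OR, and shifts. This is the model of [FMP].

**Theorem 1.** *For every constant $c$, an array of $n$ records with keys in $\{0,\dots,n^c\}$ can be sorted stably in this model, deterministically, in $O(n)$ time.*

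**Previous work.** For a constant number of distinct keys, Munro, Raman and Salowe [MRS] obtained time $O(n\log^* n)$. For two distinct keys, Katajainen and Pasanen [KP92] obtained $O(n)$.

Theorem 1 is due to [FMP]. Their §2 gives a short proof of the weaker version in which keys may be overwritten. Their argument for the full theorem (§5, building on §3) is much longer. It has three phases, five kinds of auxiliary zones, simulated linked lists, and a recursive distribution around pivots. It calls linear-time stable in-place algorithms for merging, partitioning and selection [SS, KP92, KP94]. The arXiv version also defers the case of few distinct keys (§5.2). I know of no later simplification. The recent simple stable radix sort of [CS] uses $O(\sqrt n)$ extra space.

**What is new.** The contribution is the proof in §§2–5. It covers all cases and assumes nothing beyond insertion sort, counting sort and array reversal. There are no pivots or linked buckets, and none of the in-place algorithms above is called.

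The main new device is a constant-time memory made of input records, in which every record can be returned to its exact place (§4). This lets us run ordinary counting sort at every scale. An appendix, not needed for Theorem 1, derives the companion result of [FMP] for long keys and removes its use of randomization.

**Borrowed ideas.** Forming ever larger blocks of equal keys comes from [MRS], and packing small counters into a register comes from [KP92]. Using keys as addresses and carrying incomplete blocks forward both appear in [FMP]. Our cell generalizes the encoding of a bit by the order of two records [M]. Rolling a short segment through an array is standard in in-place merging; see, for example, [MU].

## 2. Elementary tools

Put $\ell=\lfloor(\log_2 n)/24\rfloor$ and $r=2^\ell$. We make no attempt at practical constants. Assume that $n$ exceeds a suitable constant, since otherwise insertion sort suffices. Then
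$$r^{24}\le n\le r^{25}.$$

A key is covered by $O(1)$ fields of $\ell$ bits. Sorting stably by each field, least significant first, sorts the keys. So fix one field, and call its value in $\{0,\dots,r-1\}$ the *digit* of the record. From now on, *sort* means sort stably by digit.

A rearrangement is *safe* if it preserves the relative order of records with equal digits. Safe rearrangements do not change the result of sorting.

### Carts

Adjacent segments $XY$ can be turned into $YX$ in time $O(|X|+|Y|)$: reverse each, then reverse the whole. We think of $X$ as a *cart* that rolls past $Y$ and stops. At a stop, the cart can pick up or leave behind records at its ends, just by moving its boundaries. A cart that holds at most $s$ records, passes $N$ records and makes $k$ stops costs $O(N+ks)$ time.

**Lemma 1.** *Suppose two adjacent sorted segments have total length $N$, and one of them has at most $s$ records and at most $k$ distinct digits. Their concatenation can be sorted in time $O(N+ks)$.*

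*Proof.* By symmetry, suppose that this segment is the left one, and use it as a cart. Let $a$ be its first digit. Roll it past all following records with digit less than $a$, and leave behind its records with digit $a$. Repeat until it is empty. ∎

### Counting sort on blocks

Let $S$ be a segment whose digits all lie in a set $\Sigma$ of size $d$, where $2\le d\le r$. A *$b$-block* consists of $b$ consecutive records with the same digit.

Consider $m$ consecutive $b$-blocks of $S$, numbered from $0$. The following counting sort sorts them, using a table $C$ of counters and a table $D$ of destinations.

```
1  for a in Σ:  C[a] := 0
2  for i = 0,...,m-1:  increment C[digit of block i]
3  p := 0
   for a in Σ, in increasing order:
       k := C[a];  C[a] := p;  for j = 0,...,k-1: increment p
4  for i = 0,...,m-1:
       a := digit of block i;  D[i] := C[a];  increment C[a]
5  for i = 0,...,m-1:
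       while D[i] ≠ i:
           j := D[i];  swap blocks i and j;  swap D[i] and D[j]
```

After line 4, $D[i]$ is the position of block $i$ in the stable order. Each swap in line 5 puts a block in its final position. So there are $O(m+d)$ steps. Locating a block by $b$ additions, or swapping two blocks, takes $O(b)$ time.

We say that we have *$\tau$-time tables for $m$ blocks* if, in time $O(\tau)$, we can read or write any of the $m+d$ entries (each an integer from $0$ to $m$) and find the successor of a digit in $\Sigma$. With $b$-time tables, any $m'\le m$ consecutive $b$-blocks are sorted in time $O((m'+d)b)$. Thus larger blocks can afford slower tables. All calls to counting sort can reuse the same table space.

## 3. Sorting longer segments

Call a length $L$ *good* if every segment of $S$ of length at most $L$ can be sorted in time $O(L)$ with $O(1)$ registers. We apply the next lemma fewer than 30 times in succession, so the hidden constants remain bounded.

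**Lemma 2.** *Suppose $d^2b$ is good and we have $b$-time tables for $d^2q$ blocks. Then every $N$ with $d^2b\le N\le d^2bq$ is good.*

*Proof.* Take a segment of length at most $N$. We maintain it in the form $FZ$, where $F$ is a sequence of $b$-blocks, initially empty. Repeat these steps.

1. Let the window $W$ be the first $d^2b$ records of $Z$, or all of $Z$ if it is shorter. Sort $W$.
2. Now $W$ consists of at most $d$ maximal runs of equal digits. In a run of length $k$, call the last $k\bmod b$ records its *tail*. Roll an initially empty cart through $W$, picking up the tails, which are found by scanning with a counter.
3. The records left behind form $b$-blocks. Add them to $F$. The tails remain at the front of $Z$.

For example, with $b=3$, step 2 turns `0000 111 22222` into `000 111 222 | 0 22`.

Step 2 is safe, because a tail passes only records with larger digits. The cart holds fewer than $db$ records and makes at most $d$ stops, so an iteration costs $O(d^2b)$.

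Stop after the window that reaches the end of the segment. Each earlier window adds at least $d^2b-db\ge d^2b/2$ records to $F$. So all the iterations together cost $O(N)$.

Now $F$ has at most $N/b\le d^2q$ blocks, and counting sort sorts it in time $O(N+db)$. The segment $Z$ consists of the last window's tails, so it is sorted and has fewer than $db$ records. Lemma 1 merges $F$ and $Z$ in time $O(N+d^2b)$. Both bounds are $O(N)$. ∎

**Aside: if keys may be overwritten, we are already done.** Insertion-sort the first $r^5$ records. Some $r^4$ consecutive ones share a digit. Remember that digit, and use their digit fields as constant-time tables for $r^3$ blocks, with four fields per entry. Let $S$ be the rest of the array and take $d=r$. Counting sort with $b=1$ shows that $r^2$ is good. Lemma 2 with $q=r$ then shows that $r^3,r^4,\dots$ and finally $n$ are good. Sort $S$, restore the overwritten digits, and merge by Lemma 1.

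For read-only keys, it remains to find somewhere to keep the tables.

## 4. Memory from read-only records

Put $K=r^7$. In a segment $R$ of at least $(r+1)K$ records, call position $aK+j$ *place $(a,j)$*, for $0\le a\le r$ and $0\le j<K$. It lies in *row $a$* and *column $j$*. There is one row for each digit, and row $r$ is spare.

**Lemma 3.** *In $O(n)$ time, the array can be safely rearranged as $RS$, with $(r+1)K\le|R|\le 3r^8$, so that the following holds. Let $\Sigma$ be the set of digits that occur at least $K$ times in $R$.*

1. *Every digit occurring in $S$ belongs to $\Sigma$.*
2. *If $a\in\Sigma$, all records in row $a$ have digit $a$. If $a\notin\Sigma$, the last record in row $a$ does not have digit $a$.*

*Proof.* First observe that the digits at any two positions of $R$ can be exchanged safely in time $O(|R|)$. Write the transposition as a product of $O(|R|)$ adjacent swaps, and skip each swap between equal digits. Skipping does not affect the sequence of digits, and every swap performed is safe.

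To *tidy* $R$, do the following for each digit $a$ and, in order, each $j=0,\dots,K-1$. Search $R$ for a digit $a$ outside the first $j$ places of row $a$. If there is one, exchange it safely into place $(a,j)$.

Processing $a$ changes digits only in row $a$ and at positions holding $a$. So if $a$ occurs $n_a$ times in $R$, then after tidying, row $a$ begins with $\min(n_a,K)$ copies of $a$. This gives property 2, which lets us test in constant time whether $n_a\ge K$. Tidying is safe and takes $O(|R|^2)$ time.

Start with the first $(r+1)K$ records as $R$, and tidy it. Scan the other records from left to right, using $R$ as a cart. If the current digit already occurs at least $K$ times in $R$, skip the record. Otherwise roll $R$ up to the record, pick it up, and tidy $R$. At the end, roll $R$ back to the front. The skipped records form $S$, so property 1 holds.

Apart from tidying, the net effect is that each picked-up record moves ahead of the records skipped before it. None of those has the same digit, because a digit that is skipped once is always skipped afterwards. So the rearrangement is safe.

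At most $rK=r^8$ records are picked up. Hence $|R|\le3r^8$, and the total time is $O(n+r^8\cdot r^{16})=O(n)$. ∎

Write $\Sigma=\{a_0<\dots<a_{d-1}\}$, and suppose $d\ge2$.

**Lemma 4.** *Rows $0,\dots,r-1$ provide $K$ memory cells, each holding an element of $\Sigma$, that can be read and written in constant time. Writing $a_0$ to every cell returns every record of these rows to its original place.*

*Proof.* Cell $j$ *holds $a$* when column $j$ of these rows is in its original state, except that the records at $(a_0,j)$ and $(a,j)$ have been swapped. In particular, holding $a_0$ means being in the original state.

To read the cell, read the digit at $(a_0,j)$. To change its value from $a$ to $a'$, swap places $(a_0,j)$ and $(a,j)$, which restores the column. Then swap places $(a_0,j)$ and $(a',j)$. ∎

## 5. Proof of Theorem 1

Apply Lemma 3. It suffices to sort $S$ in $O(n)$ time and leave $R$ as we found it. We can then insertion-sort $R$ in time $O(r^{16})$ and merge it with $S$ by Lemma 1 in time $O(n+r^9)$.

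If $d=|\Sigma|\le1$, then $S$ is already sorted. Otherwise, read $\Sigma$ off the last column. For each $a\in\Sigma$, store in cell $a$ the cyclic successor of $a$ in $\Sigma$. The cells from $r$ onwards are available for tables.

We show that $n$ is good in three steps. Each uses a different representation of the same two tables.

**Step 1: $d^5$ is good.** For $0\le i<d^6$ with base-$d$ expansion $i_5\dots i_0$, define the *numeral*
$$\langle i\rangle=\sum_{k=0}^{5}a_{i_k}r^k<r^6 .$$
In other words, we count in base $d$ using the elements of $\Sigma$ as symbols. Different numbers have different numerals. A numeral fits in a register, or in six cells. The successor table lets us pass from $\langle i\rangle$ to $\langle i+1\rangle$ in constant time, as on an odometer.

Counting sort never does general arithmetic on its numbers. It only sets them to zero, copies them, increments them, tests them for equality, and uses them to address blocks and entries of $D$. So it runs unchanged on numerals, provided that block $i$ and entry $D[i]$ are kept at index $\langle i\rangle$.

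Given a segment of $m\le d^5$ records, proceed as follows.

- For each $i<m$, swap record $i$ of the segment with place $(r,\langle i\rangle)$ of the spare row. This pass also computes $\langle m\rangle$.
- Run counting sort on these places, with $b=1$ and with numerals for numbers. Allotting eight cells to each possible table entry uses $8(r^6+r)\le K-r$ cells.
- Repeat the swaps of the first pass.

The segment is now sorted. The displaced records of the spare row waited in the segment untouched, so they are back in their own places. The time is $O(m+d)=O(d^5)$.

**Step 2: $d^2b$ is good for some $b\ge\ell$ with $d^2b\le n$.** If $d^3\ge\ell$, take $b=d^3$ and use Step 1.

Otherwise put $q=\lceil\ell^{1/4}\rceil$. Tables for $d^2q$ blocks have $O(\ell^{11/12})$ entries of $O(\log\ell)$ bits each. They therefore fit in one register, in fields whose width is a power of two. Index $C$ by the rank of a digit in $\Sigma$, found in $O(d)$ time by following successors from $a_0$.

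These are $b$-time tables for every $b\ge d$. Four applications of Lemma 2 take $b$ from $d^3$ to $d^3q^4\ge\ell$. The resulting good length is $d^5q^4\le r^9\le n$.

**Step 3: $n$ is good.** Put $q=r$. Tables for $d^2q\le r^3$ blocks have entries of at most $3\ell+1$ bits. Store each entry in binary, one bit per cell, writing $a_0$ for 0 and $a_1$ for 1. Index $C$ by the digit itself. Allotting $r$ cells to each entry uses at most $r(r^3+r)\le K-r$ cells.

An access takes $O(\ell)$ time, so these are $b$-time tables for every $b\ge\ell$. Starting from Step 2, each application of Lemma 2 multiplies the good length by $r$, until we can take $N=n$. Since $n\le r^{25}$, this needs at most 25 applications.

Now sort $S$, and restore $R$ by writing $a_0$ to every cell.

The procedures are nested to constant depth and each uses $O(1)$ registers. No multiplication instruction is needed: the $O(1)$ parameters are computed once by repeated addition, and places and table entries are addressed by shifts. This proves Theorem 1. ∎

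## Appendix: long keys

In their §4, [FMP] also make any word-RAM sorting algorithm stable and in-place. That transformation overwrites keys temporarily and is randomized for large word sizes. Here is a deterministic version. We use the standard $w$-bit word RAM, with multiplication and the usual constants depending on $w$.

**Theorem 2.** *Suppose an algorithm $A$ sorts $m$ words in time $t(m)\ge m$ and space $m^{O(1)}$, where $t(m)/m$ is nondecreasing. Then $n$ records with writable $w$-bit keys can be sorted stably in time $O(t(n))$ with $O(1)$ extra words, using no randomness beyond that of $A$.*

We use two published results.

- **Columnsort** [L], stated in terms of array positions. If $h=2k^2$, four rounds sort an array of $hk$ items. First sort each of the $k$ consecutive intervals of length $h$. Then sort each residue class of positions modulo $k$. Then repeat the first round. Finally, sort the intervals shifted by $h/2$.
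- **Dynamic fusion nodes** [PT, §3]. A set of at most $w^{1/4}$ words supports insertions and rank queries in deterministic constant time. The structure consists of the unordered array of keys and $O(1)$ further words.

*Proof.* Let $g=\lceil\log_2 n\rceil$. If $w\le2g$, use Theorem 1. Otherwise fix a sufficiently small constant $\varepsilon>0$.

*Small sets.* Suppose $m\le n^\varepsilon$ records lie at positions in arithmetic progression, and their keys are distinct and end in $g$ zero bits. We can sort them in time $O(t(m))$ as follows.

If $w>n^{1/4}$, insert them into a dynamic fusion node, letting their own key fields serve as its key array. Their ranks fit in one register. Use the ranks as the table $D$ and run line 5 of counting sort.

If $w\le n^{1/4}$, we create workspace once, at the start. Set aside the first $2\lceil\sqrt n\rceil$ records and insertion-sort them by key. The leading key bits in the first half of this segment read $0\dots01\dots1$, a pattern that one register describes. Use those bits to save $\lfloor n^{1/4}\rfloor$ consecutive keys of the second half, freeing that many words.

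To sort a small set, copy its keys into this workspace and write each record's index into the last $g$ bits of its copy. Run $A$, read off $D$, and run line 5. At the very end, restore the keys that were set aside and merge their records in by Lemma 1, with keys in place of digits. The setup and the merge cost $O(n)$.

*Stability.* Sort the records not set aside by their top $2g$ key bits, using Theorem 1. Then treat each run with equal top bits in turn. Save those bits in a register, shift each key left by $2g$, and write the record's position in the run into the upper $g$ vacated bits. The new keys are distinct, end in $g$ zeros, and are ordered as stability requires. After sorting the run, restore its keys.

*Sorting a run.* For a run of length $N>n^\varepsilon$, apply columnsort with the least $k$ such that $2k^3\ge N$. Pad the end with imaginary keys $+\infty$, which never move. Each round sorts disjoint arithmetic progressions of length $O(N^{2/3})$.

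Recursing to constant depth gives $O(1)$ rounds, each sorting disjoint progressions of length at most $n^\varepsilon$. Since $t(m)\le m\,t(n)/n$, the total cost over all runs is $O(t(n))$. ∎
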